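\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}

\title{Hypothesis Testing at Every Measurement Precision:\\ Exact Criteria and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
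Boeken, Skapinakis, Genin and Mooij (2026) characterised the hypotheses that can be tested from i.i.d.\ data by tests with open decision regions. For measurements of \emph{bounded} precision they obtained an equivalence only for uniform consistency, and only for precompact hypotheses on a complete space. We give necessary and sufficient conditions at every prescribed precision $\delta\geq0$, for arbitrary hypotheses on a separable metric space and for each of their four modes of testability. In particular, a consistent bounded-precision test exists if and only if the hypotheses, blurred by some positive amount, are disjoint and $F_\sigma$ in their union. A uniformly consistent one exists if and only if, for some $m$, the convex hulls of the $m$-fold products are metrically separated.
We then show that such criteria do not extend to arbitrary measurable tests. On every uncountable Polish space there are Borel hypotheses without a consistent measurable test, although a single observation separates each law from the whole opposite hypothesis without error. Consequently there is no topology in which closedness characterises measurable testing with uniform error control. Moreover, the existence of a consistent measurable test is a $\Stwo$-complete property of Borel hypotheses.
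\end{abstract}

\section{Introduction}
Which pairs of statistical hypotheses can be told apart from i.i.d.\ data? The answer depends on how accurately the data can be read. \citet{boeken2026} settled the question for tests with open decision regions, which need finitely many digits of each observation but put no bound on their number. A consistent test of this kind exists exactly when $H_0$ and $H_1$ are $F_\sigma$ in the weak topology on $W:=H_0\cup H_1$, and its errors can be controlled uniformly under $H_0$ exactly when $H_0$ is closed in $W$.

This leaves a problem on either side. An actual instrument has a fixed resolution, and for that case their Theorem~6 treats only uniform consistency, with a sufficient and a necessary condition that are shown to agree for precompact hypotheses. Classical statistics, at the other extreme, allows every measurable test, and one would like an equally simple criterion there. In this paper we solve the first problem, and show that the second has no solution of a comparable kind.

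Four examples illustrate what happens at a fixed resolution. Let $a>0$, and let $I_1,I_2,\ldots$ be disjoint sets of integers with $|I_k|=2k$. Consider
\begin{align}
&H_0:\ \Ncal(\theta,1),\ \theta\leq0 && H_1:\ \Ncal(\theta,1),\ \theta>0 \label{ex:mean}\\
&H_0:\ \Ncal(0,\sigma^2),\ \sigma\leq1 && H_1:\ \Ncal(0,\sigma^2),\ \sigma>1 \label{ex:var}\\
&H_0:\ \Ncal(\theta,1),\ \theta\leq-a && H_1:\ \Ncal(\theta,1),\ \theta\geq a \label{ex:sep}\\
&H_0:\ \text{uniform on some } I_k && H_1:\ \text{uniform on a $k$-element subset of some } I_k. \label{ex:unif}
\end{align}
The weak topology sees no difference between \eqref{ex:mean} and \eqref{ex:var}. Yet \eqref{ex:mean} cannot be tested at any fixed resolution, while \eqref{ex:var} can be tested at every resolution. The pairs \eqref{ex:sep} and \eqref{ex:unif} are both metrically separated. The former is uniformly testable up to the exact threshold $2a$, and the latter is not uniformly testable at all.

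Section~\ref{sec:prelim} collects some tools. Section~\ref{sec:main} contains the criteria at every precision (Theorems~\ref{thm:cons}--\ref{thm:blur}). Section~\ref{sec:hard} treats measurable tests (Theorems~\ref{thm:counter} and~\ref{thm:complete}), and its main construction is given in Appendix~\ref{app:game}.

\subsection{Accommodating measurements of a given precision}
Throughout, $(\Xcal,d)$ is a separable metric space, $\Pcal(\Xcal)$ is its set of Borel probability measures, and $\NN=\{1,2,\ldots\}$. The maximum metric on $\Xcal^n$ is also written $d$. We put $A^{+r}:=\{x:d(x,A)<r\}$, and distances to the empty set are infinite.

\begin{definition}
A \emph{(measurable) test} is a sequence of Borel maps $\varphi_n:\Xcal^n\to\{0,1,2\}$, where the value $2$ means that no verdict is given. It is a \emph{finite-precision test (FP-test)} if all the sets $\{\varphi_n=0\}$ and $\{\varphi_n=1\}$ are open. For $\delta\geq0$, a \emph{$\delta$-test} is an FP-test with
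\[
\gap(\varphi_n):=d(\{\varphi_n=0\},\{\varphi_n=1\})>\delta\quad\text{for all }n.
\]
A \emph{bounded-precision test (BP-test)} is a $\delta$-test for some $\delta>0$.
\end{definition}

The notions of FP-test and BP-test are those of \citet{boeken2026}. If every observation is reported with an error of at most $\delta/2$, then no report is compatible with both verdicts of a $\delta$-test, however the errors were chosen.

\subsection{Related literature}
The $F_\sigma$ condition goes back to \citet{dembo1994}, who proved that it is sufficient for measurable tests, and necessary under an integrability assumption on the densities. Variants under other assumptions are due to \citet{ermakov2017} and \citet{genin2017}. \citet{lecam1960} work with the topology generated by all maps $\PP\mapsto\PP^n(A)$. Testable hypotheses are always $F_\sigma$ in that topology; see \citet[Chapter~9]{kleijn2022} for a survey. We show that the converse fails even for Borel hypotheses. For conditional independence, \citet{sutherland2026} has extended the impossibility theorem of \citet{boeken2026} to measurable tests. Our concern is with the general criteria.

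Several ingredients of Section~\ref{sec:main} are classical. Exhausting the hypotheses by uniformly testable pieces follows \citet{ermakov2017}. The use of convex hulls and a minimax theorem is due to Le~Cam and \citet{kraft1955}, and \citet{larsson2026} give a version for undominated families in terms of finitely additive measures. The link between bounded perturbations and optimal transport rests on \citet{strassen1965}, and is familiar from adversarial classification \citep{bhagoji2019,pydi2020}.

The closest precedent for Section~\ref{sec:hard} is \citet{blackwell1980}. He showed that no Borel function of one random binary sequence recovers its limit in probability, and we borrow his device of hiding rare patterns in a sequence. His two hypotheses do admit a consistent test, namely the $n$-th bit of the first observation, so a different example is needed here. Our use of Borel determinacy is in the spirit of \citet{marks2016}. The step from the example to $\Stwo$-completeness uses a theorem of \citet{tv2021}, and follows their argument for Borel colourings.

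\subsection{The shifted Prokhorov distance}
For $\delta\geq0$ and $\PP,\QQ\in\Pcal(\Xcal)$ let
\[
\rho_\delta(\PP,\QQ):=\inf\{\eps>0:\ \PP(A)\leq\QQ(A^{+(\delta+\eps)})+\eps\text{ for all Borel }A\}.
\]
Distances between sets of measures are infima, as usual. The case $\delta=0$ is the Prokhorov metric, which metrises the weak topology and is uniformly equivalent to the bounded Lipschitz metric $d_{BL}$ \citep[Sections~11.3 and~11.6]{dudley2002}. On a Polish space, Strassen's theorem says that $\rho_\delta(\PP,\QQ)=0$ exactly when the $\infty$-Wasserstein distance is at most $\delta$. The \emph{$\delta$-closure} of $F\subseteq\Pcal(\Xcal)$ is
\[
\cl_\delta(F):=\{\QQ:\rho_\delta(F,\QQ)=0\},
\]
so $\cl_0$ is the weak closure.

\begin{lemma}\label{lem:rho}
The function $\rho_\delta$ is symmetric, and
\[
\rho_{\delta+\delta'}(\PP,\PP'')\leq\rho_\delta(\PP,\PP')+\rho_{\delta'}(\PP',\PP''),\qquad \rho_\delta(\PP^n,\QQ^n)\leq n\,\rho_\delta(\PP,\QQ).
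\]
\end{lemma}
\begin{proof}
Let $\eps>\rho_\delta(\PP,\QQ)$ and $r:=\delta+\eps$. Applying the defining inequality to $A=\Xcal\setminus B^{+r}$ gives $\QQ(B)\leq\PP(B^{+r})+\eps$, which proves symmetry. The triangle inequality follows from $(A^{+r})^{+r'}\subseteq A^{+(r+r')}$.

Let $U_0\subseteq\Xcal^n$ be open, and let $U_j$ consist of the points obtained from points of $U_{j-1}$ by moving the $j$-th coordinate by less than $r$. These sets are open, and by Fubini's theorem
\[
(\QQ^{j-1}\otimes\PP^{n-j+1})(U_{j-1})\leq(\QQ^{j}\otimes\PP^{n-j})(U_j)+\eps.
\]
Hence $\PP^n(U_0)\leq\QQ^n(U_0^{+r})+n\eps$. For a Borel set $A$, take $U_0=A^{+\eta}$ with $\eta>0$ arbitrarily small.
\end{proof}

\section{Preliminaries on consistent testing at a given precision}\label{sec:prelim}

\begin{definition}
For $\PP\in H_i$ let $e_n(\varphi,\PP):=\PP^n(\varphi_n\neq i)$. The test $\varphi$ is \emph{consistent} if $e_n(\varphi,\PP)\to0$ for all $\PP\in W$. It has \emph{uniform error control under $H_i$} if the convergence is uniform over $H_i$, and it is \emph{uniformly consistent} if the convergence is uniform over $W$.
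\end{definition}

All our tests are assembled from tests for pairs of the following kind.

\begin{definition}
Two sets $F,G\subseteq\Pcal(\Xcal)$ are \emph{$\delta$-distinguishable} if there are $\gamma,c>0$, $n_0\in\NN$ and an FP-test $\varphi$ of $F$ against $G$ such that $\gap(\varphi_n)\geq\delta+\gamma$ for all $n$, and $e_n(\varphi,\PP)\leq e^{-cn}$ for all $\PP\in F\cup G$ and $n\geq n_0$.
\end{definition}

This relation is symmetric and passes to subsets.

\begin{lemma}\label{lem:amplify}
Let $\gamma>0$, and let $f,g:\Xcal^m\to[0,1]$ be lower semicontinuous with
\begin{equation}\label{eq:dual}
f(x)+g(x')\leq1\quad\text{whenever }d(x,x')<\delta+\gamma.
\end{equation}
If $\inf_{\PP\in F}\int f\,\diff\PP^m+\inf_{\QQ\in G}\int g\,\diff\QQ^m>1$, then $F$ and $G$ are $\delta$-distinguishable.
\end{lemma}
\begin{proof}
We may assume that $F$ and $G$ are nonempty. Call the two infima $u$ and $v$, and put $\eta:=(u+v-1)/2$. For $n<m$ give no verdict. For $n\geq m$, form $\lfloor n/m\rfloor$ disjoint groups of $m$ observations. Give verdict $0$ if the average of $f$ over the groups exceeds $u-\eta$, and verdict $1$ if the average of $g$ exceeds $v-\eta$. Both regions are open. If $x$ lies in the first and $x'$ in the second, then the two averages add up to more than $1$. So $f+g>1$ on some group, and $d(x,x')\geq\delta+\gamma$ by \eqref{eq:dual}. Hoeffding's inequality bounds the errors by $\exp(-2\lfloor n/m\rfloor\eta^2)$.
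\end{proof}

\begin{lemma}\label{lem:combine}
\begin{enumerate}[label=\alph*)]
\item If $F_k$ and $G_l$ are $\delta$-distinguishable for all $k,l$ in finite index sets, then so are $\bigcup_kF_k$ and $\bigcup_lG_l$.
\item Let $F_k\uparrow H_0$ and $G_k\uparrow H_1$, where $F_k$ and $G_k$ are $\delta$-distinguishable for each $k$, and let $0<\eps_n\to0$. Then there is an FP-test with $\gap(\varphi_n)\geq\delta+\eps_n$ for all $n$, such that for every $k$ we have $\sup_{\PP\in F_k\cup G_k}e_n(\varphi,\PP)\leq e^{-n\eps_n}$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Given tests $\varphi$ for $(F,G)$ and $\varphi'$ for $(F',G)$, use the regions $\{\varphi_n=0\}\cup\{\varphi'_n=0\}$ and $\{\varphi_n=1\}\cap\{\varphi'_n=1\}$ for $(F\cup F',G)$. The gap is at least the smaller of the two gaps, and the worst-case errors at most add. The claim follows by symmetry and induction.

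b) Let $\varphi^k$ be the test for $(F_k,G_k)$, with constants $\gamma_k,c_k,n_k$. Let $k(n)$ be the largest $k\leq n$ with $n\geq n_k$ and $\eps_n\leq\min(\gamma_k,c_k)$. This exists for all large $n$, and $k(n)\to\infty$. Put $\varphi_n:=\varphi^{k(n)}_n$, and $\varphi_n:=0$ when $k(n)$ is undefined.
\end{proof}

The next lemma is the source of our necessary conditions. We write $F^{\otimes n}:=\{\PP^n:\PP\in F\}$, and $\co$ for the set of finite convex combinations.

\begin{lemma}\label{lem:necessary}
Suppose that $\gap(\varphi_n)>\delta$, that $\PP^n(\varphi_n=0)\geq2/3$ for all $\PP\in F$, and that $\QQ^n(\varphi_n=1)\geq2/3$ for all $\QQ\in G$. Then $\rho_\delta(\co F^{\otimes n},\co G^{\otimes n})>0$ and $\rho_\delta(F,G)>0$.
\end{lemma}
\begin{proof}
Let $U:=\{\varphi_n=0\}$, and let $0<\eps<\min(\gap(\varphi_n)-\delta,1/3)$. For $\mu\in\co F^{\otimes n}$ and $\nu\in\co G^{\otimes n}$ we have $\nu(U^{+(\delta+\eps)})+\eps<2/3\leq\mu(U)$, so $\rho_\delta(\mu,\nu)\geq\eps$. Lemma~\ref{lem:rho} then gives $\rho_\delta(F,G)\geq\eps/n$.
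\end{proof}

\section{Main results}\label{sec:main}
Let $H_0,H_1\subseteq\Pcal(\Xcal)$ be disjoint and nonempty, and let $\delta\geq0$.

\begin{theorem}\label{thm:cons}
The following are equivalent:
\begin{enumerate}
\item there is a consistent $\delta$-test;
\item for $i=0,1$, the set $H_i$ is a countable union of sets $F$ with $\cl_\delta(F)\cap H_{1-i}=\emptyset$;
\item for every sequence $0<\eps_n\to0$ there is an FP-test with $\gap(\varphi_n)\geq\delta+\eps_n$ for all $n$, such that each $\PP\in W$ has $e_n(\varphi,\PP)\leq e^{-n\eps_n}$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:control}
The following are equivalent:
\begin{enumerate}
\item there is a consistent $\delta$-test with uniform error control under $H_0$;
\item $\cl_\delta(H_0)\cap H_1=\emptyset$;
\item condition 3 of Theorem~\ref{thm:cons} holds, with $\sup_{\PP\in H_0}e_n(\varphi,\PP)\leq e^{-n\eps_n}$ for all large $n$.
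\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:wrong}
For $K\subseteq\{0,1\}$, the following are equivalent:
\begin{enumerate}
\item there is a consistent $\delta$-test with $\sup_{\PP\in H_i}\PP^n(\varphi_n=1-i)\to0$ for each $i\in K$;
\item condition 2 of Theorem~\ref{thm:cons} holds, and $H_i$ is weakly closed in $W$ for each $i\in K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:uniform}
The following are equivalent:
\begin{enumerate}
\item there is a uniformly consistent $\delta$-test;
\item $\rho_\delta(\co H_0^{\otimes m},\co H_1^{\otimes m})>0$ for some $m\in\NN$;
\item $H_0$ and $H_1$ are $\delta$-distinguishable.
\end{enumerate}
These conditions imply $\rho_\delta(H_0,H_1)>0$, and are equivalent to it if at least one of the hypotheses is totally bounded for $\rho_0$. A uniformly consistent BP-test exists if and only if $d_{BL}(\co H_0^{\otimes m},\co H_1^{\otimes m})>0$ for some $m$.
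\end{theorem}

If the precision only has to be bounded, the weak topology again gives the answer, provided that it is applied to the \emph{blurred hypotheses}
\[
H_i^{[r]}:=\{\PP'\in\Pcal(\Xcal):\rho_r(\PP,\PP')=0\text{ for some }\PP\in H_i\}.
\]

\begin{theorem}\label{thm:blur}
The following are equivalent:
\begin{enumerate}
\item there is a consistent BP-test for $H_0$ and $H_1$;
\item for some $r>0$, the sets $H_0^{[r]}$ and $H_1^{[r]}$ are disjoint and weakly $F_\sigma$ in their union;
\item for some $r>0$, there is a consistent measurable test for $H_0^{[r]}$ and $H_1^{[r]}$.
\end{enumerate}
The equivalence remains true if uniform error control under the null is required in 1 and 3, and $H_0^{[r]}$ is required to be closed in the union in 2.
\end{theorem}

The proofs follow in Section~\ref{sec:proofs}. For $\delta=0$, the conditions of Theorems~\ref{thm:cons}--\ref{thm:wrong} become the $F_\sigma$, closed and clopen conditions of \citet[Theorems~3--5]{boeken2026}. Even in this case the conclusion is stronger. Whenever a consistent FP-test exists, there is one whose gap tends to zero as slowly as we like, so the precision needed at each sample size can be fixed before the data are seen. This applies, for instance, to their tests of conditional independence. With $\eps_n=n^{-1/2}$ the errors are summable, so the tests are also strongly consistent.

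Theorem~\ref{thm:uniform} removes the completeness and precompactness assumptions from the equivalence in their Theorem~6. It also determines exactly which gaps are attainable, whereas their construction guarantees only gaps below $d_{BL}(H_0,H_1)\leq2$.

\begin{example}
In \eqref{ex:mean} we have $\rho_\delta(\Ncal(0,1),\Ncal(\delta,1))=0$, so there is no consistent $\delta$-test for any $\delta>0$.

In \eqref{ex:var}, let $\QQ=\Ncal(0,\tau^2)$ with $\tau>1$. For large $t$ we have $\QQ((t,\infty))>\sup_{\PP\in H_0}\PP((t-\delta-1,\infty))$, so $\QQ\notin\cl_\delta(H_0)$. For every $\delta$ there is therefore a consistent $\delta$-test with uniform error control under $H_0$, although $d_{BL}(H_0,H_1)=0$.

In \eqref{ex:sep}, let $\delta<2b<2a$. Lemma~\ref{lem:amplify}, applied to the indicators of $(-\infty,-b)$ and $(b,\infty)$, gives a uniformly consistent $\delta$-test. For $\delta\geq2a$ there is no consistent $\delta$-test, since $\rho_{2a}(\Ncal(-a,1),\Ncal(a,1))=0$.

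In \eqref{ex:unif} we have $\rho_0(H_0,H_1)\geq1/2$. Compare $m$ draws from $I_k$ with $m$ draws from a uniformly chosen $k$-element subset of $I_k$. The two laws agree given that no value is repeated, so their total variation distance is at most $m^2/k$. Thus condition 2 of Theorem~\ref{thm:uniform} fails for every $m$. This example can be placed on any infinite uniformly discrete subset of $\Xcal$. Together with Lemma~\ref{lem:balls} below, it shows that metric separation always suffices for a uniformly consistent BP-test if and only if $\Xcal$ is totally bounded.
\end{example}

\subsection{Proofs}\label{sec:proofs}
We begin with Theorem~\ref{thm:control}, on whose lemmas the other proofs draw. Fix a dense sequence $c_1,c_2,\ldots$ in $\Xcal$ and put $O_{j,r}:=\{c_1,\ldots,c_j\}^{+r}$. For each $r>0$ these sets increase to $\Xcal$.

\subsubsection{Proof of Theorem~\ref{thm:control}}
\begin{lemma}\label{lem:balls}
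Let $\gamma>0$ and $j\in\NN$. If $\rho_\delta(F,G)>4\gamma$ and $\QQ(O_{j,\gamma/2})\geq1-\gamma$ for all $\QQ\in G$, then $F$ and $G$ are $\delta$-distinguishable.
\end{lemma}
\begin{proof}
For $J\subseteq\{1,\ldots,j\}$ define the open sets
\[
U_J:=\{c_h:h\in J\}^{+\gamma/2},\qquad V_J:=\{x:d(x,U_J)>\delta+\gamma\}.
\]
Given $\PP\in F$ and $\QQ\in G$, there is a Borel set $A$ with $\QQ(A)>\PP(A^{+(\delta+4\gamma)})+4\gamma$. Let $J$ consist of those $h\leq j$ with $d(c_h,A)<\gamma/2$. Then $\QQ(U_J)\geq\QQ(A)-\gamma$. Also $U_J\subseteq A^{+\gamma}$, so the complement of $V_J$ lies in $A^{+(\delta+4\gamma)}$. Hence
\[
\PP(V_J)+\QQ(U_J)>1+3\gamma.
\]
Partition $F$ into finitely many classes on each of which every $\PP(V_J)$ varies by at most $\gamma$. Partition $G$ in the same way with respect to the numbers $\QQ(U_J)$. For any two classes $F'$ and $G'$ there is then a $J$ with $\inf_{F'}\PP(V_J)+\inf_{G'}\QQ(U_J)\geq1+\gamma$. They are $\delta$-distinguishable by Lemma~\ref{lem:amplify}, applied to the indicators of $V_J$ and $U_J$. Lemma~\ref{lem:combine}a) completes the proof.
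\end{proof}

\begin{lemma}\label{lem:exhaust}
If $\cl_\delta(F)\cap G=\emptyset$, then $G$ is the union of an increasing sequence of sets that are $\delta$-distinguishable from $F$.
\end{lemma}
\begin{proof}
The countably many sets $\{\QQ\in G:\rho_\delta(F,\QQ)>5/k,\ \QQ(O_{j,1/(2k)})\geq1-1/k\}$, for $j,k\in\NN$, cover $G$. Each is $\delta$-distinguishable from $F$ by Lemma~\ref{lem:balls}, and so are their finite unions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
$1\Rightarrow2$. For $\QQ\in H_1$, Lemma~\ref{lem:necessary} applies to $H_0$ and $\{\QQ\}$ once $n$ is large.

$2\Rightarrow3$. Lemma~\ref{lem:exhaust} gives sets $G_k\uparrow H_1$ that are $\delta$-distinguishable from $H_0$. Apply Lemma~\ref{lem:combine}b) with $F_k=H_0$.

$3\Rightarrow1$. Take $\eps_n=n^{-1/2}$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:cons}}
\begin{proof}
$1\Rightarrow2$. The sets $F_k:=\{\PP\in H_0:\PP^n(\varphi_n=0)\geq2/3\text{ for all }n\geq k\}$ cover $H_0$. For $\QQ\in H_1$, choose $n\geq k$ with $\QQ^n(\varphi_n=1)\geq2/3$. Lemma~\ref{lem:necessary} shows that $\QQ\notin\cl_\delta(F_k)$. The same argument applies to $H_1$.

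$2\Rightarrow3$. Let $H_0=\bigcup_kF_k$ and $H_1=\bigcup_lG_l$ be decompositions as in 2. By Lemma~\ref{lem:exhaust} there are sets $N_{k,j}\uparrow H_1$ and $M_{l,j}\uparrow H_0$, as $j\to\infty$, such that the pairs $(F_k,N_{k,j})$ and $(M_{l,j},G_l)$ are $\delta$-distinguishable. The sets
\[
F'_j:=\bigcup_{k\leq j}\Big(F_k\cap\bigcap_{l\leq k}M_{l,j}\Big),\qquad G'_j:=\bigcup_{l\leq j}\Big(G_l\cap\bigcap_{k\leq l}N_{k,j}\Big)
\]
increase to $H_0$ and $H_1$. The $k$-th piece of $F'_j$ and the $l$-th piece of $G'_j$ are contained in $F_k$ and $N_{k,j}$ if $k\leq l$, and in $M_{l,j}$ and $G_l$ if $l<k$. So $F'_j$ and $G'_j$ are $\delta$-distinguishable by Lemma~\ref{lem:combine}a), and Lemma~\ref{lem:combine}b) gives the test.

$3\Rightarrow1$. Take $\eps_n=n^{-1/2}$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:wrong}}
\begin{proof}
$1\Rightarrow2$. The first claim follows from Theorem~\ref{thm:cons}. Let $i\in K$, and suppose that measures in $H_i$ converge weakly to $\QQ\in H_{1-i}$. Their $n$-fold products converge as well, so the Portmanteau theorem gives $\QQ^n(\varphi_n=1-i)\leq\sup_{\PP\in H_i}\PP^n(\varphi_n=1-i)\to0$. This contradicts consistency.

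$2\Rightarrow1$. Theorem~\ref{thm:cons} gives a consistent $\delta$-test. For each $i\in K$, Theorem~\ref{thm:control} gives a consistent $0$-test with uniform error control under $H_i$. Return a verdict only when all of these tests agree on it. The resulting test is consistent. Its regions are open and are contained in those of each constituent, so it inherits the gap and the bounds on wrong verdicts.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:uniform}}
\begin{proof}
The implication $3\Rightarrow1$ is immediate. By Lemma~\ref{lem:necessary}, condition 1 implies both condition 2 and $\rho_\delta(H_0,H_1)>0$.

$2\Rightarrow3$. Let the distance in 2 exceed $3\gamma>0$. Let $\mathcal K$ be the set of pairs of $(1/\gamma)$-Lipschitz functions $f,g:\Xcal^m\to[0,1]$ that satisfy \eqref{eq:dual}. This set is convex, and compact for pointwise convergence. It is metrisable, because its members are determined by their values on a countable dense set. By dominated convergence,
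\[
L(f,g;\mu,\nu):=\int f\,\diff\mu+\int g\,\diff\nu
\]
is continuous in $(f,g)\in\mathcal K$. It is affine in $(f,g)$ and in $(\mu,\nu)$.

For $\mu\in\co H_0^{\otimes m}$ and $\nu\in\co H_1^{\otimes m}$ there is a Borel set $A$ such that $\mu(A)+\nu(A')>1+3\gamma$, where $A':=\Xcal^m\setminus A^{+(\delta+3\gamma)}$. Put $f:=(1-d(\cdot,A)/\gamma)_+$ and $g:=(1-d(\cdot,A')/\gamma)_+$. If $f(x)>0$ and $g(x')>0$, then $d(x,x')>\delta+\gamma$. Hence $(f,g)\in\mathcal K$ and $L(f,g;\mu,\nu)>1+3\gamma$. The minimax theorem \citep{fan1953} now yields one pair $(f,g)\in\mathcal K$ with $L(f,g;\mu,\nu)\geq1+3\gamma$ for all $\mu$ and $\nu$. Lemma~\ref{lem:amplify} gives condition 3.

Next suppose that $\rho_\delta(H_0,H_1)>4\gamma>0$ and that, say, $H_1$ is totally bounded. Cover $H_1$ by finitely many open $\rho_0$-balls of radius $\gamma/4$, and choose $j$ so that their centres give $O_{j,\gamma/4}$ mass at least $1-\gamma/2$. Then $\QQ(O_{j,\gamma/2})\geq1-\gamma$ for all $\QQ\in H_1$, and Lemma~\ref{lem:balls} gives condition 3.

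Finally, every BP-test is a $0$-test, and condition 3 with $\delta=0$ provides a BP-test. The last claim is therefore the case $\delta=0$, since $\rho_0$ and $d_{BL}$ are uniformly equivalent.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:blur}}
\begin{proof}
$1\Rightarrow2$. Let $\varphi$ be a consistent $\delta$-test with $\delta>0$, and put $r:=\delta/4$. The regions $\{\varphi_n=i\}^{+\delta/2}$ define a $0$-test $\psi$. If $\rho_r(\PP,\PP')=0$, then Lemma~\ref{lem:rho} gives $(\PP')^n(\psi_n=i)\geq\PP^n(\varphi_n=i)$. So $\psi$ is consistent for the blurred hypotheses, which are therefore disjoint, and it inherits any uniform error control from $\varphi$. Apply Theorem~\ref{thm:cons} or~\ref{thm:control} at precision $0$.

$2\Rightarrow3$. This also follows from Theorem~\ref{thm:cons} or~\ref{thm:control} at precision $0$.

$3\Rightarrow1$. Let $\psi$ be the measurable test, and put $\delta:=r/4$. Let $q(x):=c_j$, where $j$ is least with $d(x,c_j)<2\delta$. The image measure $q\PP$ satisfies $\rho_{2\delta}(\PP,q\PP)=0$, so $q\PP\in H_0^{[r]}$ for $\PP\in H_0$. Hence the sets
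\[
F_k:=\{\PP\in H_0:(q\PP)^n(\psi_n=0)\geq2/3\text{ for all }n\geq k\}
\]
cover $H_0$. Under uniform error control, one of them equals $H_0$.

Suppose that $\PP_l\in F_k$ and $\QQ\in H_1$ satisfy $\rho_\delta(\PP_l,\QQ)\to0$. For every $j$,
\[
\liminf_l\,(q\PP_l)(\{c_1,\ldots,c_j\})\geq\liminf_l\,\PP_l(O_{j,2\delta})\geq\QQ(O_{j,\delta/2}),
\]
and the right side tends to $1$ as $j\to\infty$. A subsequence of the discrete measures $q\PP_l$ thus converges in total variation to a probability measure $\QQ'$. The triangle inequality of Lemma~\ref{lem:rho} gives $\rho_{3\delta}(\QQ,\QQ')=0$, so $\QQ'\in H_1^{[r]}$. But convergence in total variation gives $(\QQ')^n(\psi_n=0)\geq2/3$ for all $n\geq k$, which contradicts the consistency of $\psi$.

So $\cl_\delta(F_k)\cap H_1=\emptyset$ for every $k$. The same argument applies to $H_1$, and Theorem~\ref{thm:cons} or~\ref{thm:control} provides a $\delta$-test.
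\end{proof}

\section{The hardness of characterising measurable tests}\label{sec:hard}
All the criteria above rest on one principle. If each single alternative can be tested uniformly against a set $F$, then countably many of these tests suffice for all the alternatives (Lemma~\ref{lem:exhaust}). For measurable tests this principle fails. In this section $\Xcal$ is an uncountable Polish space. A Borel isomorphism of sample spaces carries tests to tests and Borel hypotheses to Borel hypotheses, so it is enough to prove each result for one such space.

\begin{theorem}\label{thm:counter}
There are disjoint Borel sets $H_0,H_1\subseteq\Pcal(\Xcal)$ such that:
\begin{enumerate}
\item there is no consistent measurable test;
\item for each $i$ and each $\QQ\in H_i$ there is a Borel set $E\subseteq\Xcal$ with $\QQ(E)=1$ and $\PP(E)=0$ for all $\PP\in H_{1-i}$;
\item for all priors $\pi_0$ on $H_0$ and $\pi_1$ on $H_1$, the mixtures $\int\PP\,\diff\pi_0(\PP)$ and $\int\PP\,\diff\pi_1(\PP)$ are mutually singular.
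\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:topology}
\begin{enumerate}[label=\alph*)]
\item For the topology of setwise convergence, and for every finer topology, there are Borel hypotheses that are clopen in $W$ and have no consistent measurable test. This includes the topology of \citet{lecam1960}.
\item There is no topology on $\Pcal(\Xcal)$ such that, for all disjoint Borel hypotheses, a consistent measurable test with uniform error control under $H_0$ exists if and only if $H_0$ is closed in $W$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the hypotheses of Theorem~\ref{thm:counter}. For a), the set $\{\PP:\PP(E)>1/2\}$ is a neighbourhood of $\QQ$ that misses the opposite hypothesis. For b), each pair $(H_0,\{\QQ\})$ with $\QQ\in H_1$ has an error-free test. In a topology as described, no $\QQ\in H_1$ could then lie in the closure of $H_0$. So $H_0$ would be closed in $W$, and a consistent test would exist.
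\end{proof}

One could still hope for a criterion of some other form. The next theorem limits that hope. Recall that a set is $\Stwo$ if it is a projection of a coanalytic set, and $\Stwo$-complete if moreover every $\Stwo$ subset of a Polish space is a preimage of it under a Borel map.

\begin{theorem}\label{thm:complete}
There are disjoint Borel sets $\mathcal H_0,\mathcal H_1\subseteq\NN^\NN\times\Pcal(\Xcal)$ such that the set of $r\in\NN^\NN$ for which the sections $(\mathcal H_0)_r$ and $(\mathcal H_1)_r$ have a consistent measurable test is $\Stwo$-complete.
\end{theorem}

This is the complexity of the definition itself, which says that there exists a test that works for all $\PP$. For FP-tests the corresponding set is always coanalytic, by the $F_\sigma$ criterion and the separation theorem of \citet{louveau1980}. By Theorem~\ref{thm:complete}, no analytic or coanalytic condition characterises measurable testability. Nor can untestability always be certified by an obstruction that is coded by a real number and verified by a coanalytic condition, since a $\Stwo$-complete set does not have a $\Stwo$ complement.

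\subsection{Proof of Theorem~\ref{thm:counter}}
Let $S$ be the set of finite binary strings, with length $|s|$ and initial segments $s|m$, and let $\Omega:=S^\NN$. One observation $\omega=(\omega_1,\omega_2,\ldots)\in\Omega$ is a list of guesses at an unknown $z\in2^\NN$. A guess is rarely both long and wrong, and late guesses are likely to be long. Precisely, let $W$ consist of those $\PP\in\Pcal(\Omega)$ for which there are $z\in2^\NN$ and $y\in\NN^\NN$ such that, for all $m\in\NN$,
\begin{align}
\PP(|\omega_k|\geq m\text{ and }\omega_k|m\neq z|m)&\leq2^{-m}\quad\text{for all }k,\label{eq:W1}\\
\PP(|\omega_k|<m)&\leq2^{-m}\quad\text{for all }k\geq y(m).\label{eq:W2}
\end{align}
Let $y_\PP$ be the pointwise least $y$ that satisfies \eqref{eq:W2}. The sequence $z=z_\PP$ is unique, because for $m\geq3$ and large $k$ the string $\omega_k$ extends $z|m$ with probability at least $3/4$. The admissible pairs $(\PP,z)$ form a Borel set. By the Lusin--Souslin theorem \citep[Theorem~15.1]{kechris1995}, $W$ is Borel and so is the map $\PP\mapsto z_\PP$. The map $\PP\mapsto y_\PP$ is Borel by its definition. Let $Z_0$ be the countable set of sequences that are eventually zero, and put
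\[
H_0:=\{\PP\in W:z_\PP\in Z_0\},\qquad H_1:=W\setminus H_0.
\]

A weak guess at $y_\PP$ is enough to read off the answer from one observation.

\begin{lemma}\label{lem:decode}
There is a Borel map $(f,\omega)\mapsto\chi_f(\omega)$ from $\NN^\NN\times\Omega$ to $\{0,1\}$ with the following property. If $\PP\in H_i$ and $y_\PP(m)\leq f(m)$ for infinitely many $m$, then $\PP(\chi_f=i)=1$.
\end{lemma}
\begin{proof}
Let $M:=\{m:|\omega_{f(m)}|\geq m\}$. Say that $\omega$ \emph{points to} $z$ if $M$ is infinite and $\omega_{f(m)}|m=z|m$ for all but finitely many $m\in M$. This holds for at most one $z$. Let $\chi_f(\omega):=0$ if $\omega$ points to a member of $Z_0$, and $\chi_f(\omega):=1$ otherwise. By \eqref{eq:W2} and the Borel--Cantelli lemma, $M$ almost surely contains all but finitely many of the $m$ with $y_\PP(m)\leq f(m)$. By \eqref{eq:W1} and the same lemma, $\omega$ then almost surely points to $z_\PP$.
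\end{proof}

Without such a guess, a Borel test can be made to depend, in effect, on only finitely many digits of $z$.

\begin{lemma}\label{lem:key}
Let $A_n\subseteq\Omega^n$ be Borel sets for $n\geq2$. There are measures $\mu_z\in W$ with $z_{\mu_z}=z$, for $z\in2^\NN$, and clopen sets $C_n\subseteq2^\NN$, such that
\[
\mu_z^n(A_n)\geq1/8\quad\text{if }z\in C_n,\qquad \mu_z^n(A_n)\leq7/8\quad\text{if }z\notin C_n.
\]
\end{lemma}
The proof is in Appendix~\ref{app:game}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
1. Suppose that $\varphi$ is consistent, and apply Lemma~\ref{lem:key} to $A_n:=\{\varphi_n=1\}$. If $z\in Z_0$, then $\mu_z^n(A_n)\to0$, so $z\notin C_n$ for large $n$. If $z\notin Z_0$, then $\mu_z^n(A_n)\to1$, so $z\in C_n$ for large $n$. Thus $2^\NN\setminus Z_0=\bigcup_k\bigcap_{n\geq k}C_n$. These closed sets miss the dense set $Z_0$, so they are nowhere dense. As $Z_0$ is countable, $2^\NN$ is then meagre, which contradicts the Baire category theorem.

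2. Let $f:=y_\QQ$, and let $E$ be the event that $\omega_{f(m)}$ extends $z_\QQ|m$ for infinitely many $m$. The proof of Lemma~\ref{lem:decode} shows that $\QQ(E)=1$. If $\PP\in W$ and $z_\PP\neq z_\QQ$, then $\PP(E)=0$ by \eqref{eq:W1} and the Borel--Cantelli lemma.

3. Choose $f$ with $(\pi_0+\pi_1)(\{\PP:y_\PP(m)>f(m)\})\leq2^{-m}$ for all $m$. Under either prior, almost every $\PP$ has $y_\PP(m)\leq f(m)$ for all large $m$. So $\chi_f$ separates the two mixtures.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}
We use the following result, which is the case of Borel sets in \citet[Theorem~1.6]{tv2021}. Subscripts denote sections.

\medskip\noindent\textbf{Theorem} (Todor\v{c}evi\'c and Vidny\'anszky)\textbf{.} \emph{Let $\Phi$ assign a set $\Phi(D)\subseteq\NN^\NN$ to every Borel set $D\subseteq\NN^\NN$. Suppose that:}
\begin{enumerate}[label=(\roman*)]
\item \emph{for every Polish space $T$ and Borel set $B\subseteq T\times\NN^\NN$, the set $\{(s,c):c\in\Phi(B_s)\}$ is coanalytic;}
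\item \emph{for every analytic $A\subseteq\NN^\NN$ there are a Borel set $B$ and an analytic set $R$, both in $\NN^\NN\times\NN^\NN$, such that $\emptyset\neq R_s\subseteq\Phi(B_s)$ for $s\in A$, and $R_s=\Phi(B_s)=\emptyset$ for $s\notin A$.}
\end{enumerate}
\emph{Then there is a Borel set $B^*\subseteq(\NN^\NN)^3$ for which the following set is $\Stwo$-hard: the set of all $r$ such that some Borel map $s\mapsto c(s)$ satisfies $c(s)\in\Phi(B^*_{r,s})$ for all $s$.}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Replacing the value $2$ by $0$ does not increase the errors of a measurable test, so we may identify tests with Borel subsets of $\bigsqcup_n\Omega^n$. Fix a standard coding of these Borel sets \citep[Fact~2.1]{tv2021}. The codes form a coanalytic subset of $\NN^\NN$. On the codes, membership in the coded set agrees with an analytic relation and with a coanalytic one. The sections of any Borel set have codes that are a Borel function of the parameter. Write $\varphi^c$ for the test with code $c$.

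With $H_0,H_1$ as in the previous subsection, let $\Phi(D)$ be the set of codes of tests that are consistent for the hypotheses $H_i^D:=\{\PP\in H_i:y_\PP\in D\}$.

We check (i). By the Kond\^o--Tugu\'e theorem \citep[Theorem~29.26]{kechris1995}, the statement ``$c$ is a code and $\PP^n(\varphi^c_n\neq i)\leq1/j$'' is coanalytic in $(c,\PP)$. The statement $c\in\Phi(B_s)$ is built from these and from Borel conditions by countable unions, countable intersections and a universal quantifier over $\PP$. So it is coanalytic.

We check (ii). Write $A$ as the projection of a closed set $C\subseteq\NN^\NN\times\NN^\NN$, and put
\[
B:=\{(s,y):\text{every }f\in C_s\text{ has }f(m)>y(m)\text{ for infinitely many }m\}.
\]
The complement of $B$ is the union over $k$ of the sets $\{(s,y):f\leq\max(y,k)\text{ for some }f\in C_s\}$. These are closed, because a coordinatewise bounded sequence in $\NN^\NN$ has a convergent subsequence. So $B$ is Borel. Let $b(f)$ be a code, chosen as a Borel function of $f$, for the test that applies $\chi_f$ to the first observation. The set $R:=\{(s,b(f)):(s,f)\in C\}$ is analytic. For $s\in A$ we have $\emptyset\neq R_s\subseteq\Phi(B_s)$ by Lemma~\ref{lem:decode}. For $s\notin A$ we have $R_s=\emptyset$ and $B_s=\NN^\NN$, so $\Phi(B_s)=\emptyset$ by Theorem~\ref{thm:counter}.

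Now take $B^*$ from the cited theorem. On the sample space $\NN^\NN\times\Omega$, with $\delta_s$ the point mass at $s$, define the disjoint Borel sets
\[
\mathcal H_i:=\{(r,\delta_s\otimes\PP):\PP\in H_i,\ y_\PP\in B^*_{r,s}\}.
\]
Each observation reveals $s$. A consistent test for the $r$-sections therefore restricts to a Borel family of tests indexed by $s$, and this family has Borel codes $c(s)\in\Phi(B^*_{r,s})$. Conversely, given such a map $c$, read $s$ from the first observation and apply $\varphi^{c(s)}$. The regions of this test are both analytic and coanalytic, hence Borel, and the test is consistent. So the set of testable $r$ is $\Stwo$-hard. It is $\Stwo$ because, as in (i), ``$c$ codes a consistent test for the $r$-sections'' is coanalytic in $(r,c)$.
\end{proof}

\section{Discussion}
Testability at a fixed precision is now characterised in all four modes, with no assumptions on the hypotheses and with the exact set of attainable gaps. The finite-precision criteria of \citet{boeken2026} appear as the case $\delta=0$. Section~\ref{sec:hard} shows that their restriction on the tests is essential. Without it, separation by measurable sets and singularity of all mixtures no longer imply testability, and the problem becomes as complex as its definition allows.

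Some questions remain open. Theorem~\ref{thm:uniform} covers tests with a positive gap, and we have no criterion for uniformly consistent FP-tests whose regions may touch. For measurable tests we have excluded a closedness criterion in every topology. An $F_\sigma$ criterion is excluded when the topology refines setwise convergence or the resulting condition is coanalytic, but we have not excluded it for an arbitrary, non-definable topology. Finally, Lemma~\ref{lem:key} uses Borel determinacy, so it does not apply to tests that are only universally measurable.

\appendix
\section{Proof of Lemma~\ref{lem:key}}\label{app:game}
We build $\mu_z$ from independent finite blocks of guesses. For each $n$ we consider a game whose moves are joint laws of $n$ blocks. One of the players has a winning strategy, and we arrange that $n$ independent observations follow this strategy with substantial probability, whatever the later digits of $z$ are.

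A \emph{block law} is a finitely supported probability measure $\lambda$ with rational weights on $S^L$, for some $L\geq1$. It is \emph{$r$-tame} if $\lambda(|\omega_k|\geq m)\leq2^{-m}$ for all $k\leq L$ and $m>r$. We write $\otimes$ for independent concatenation, both of blocks and of $n$-tuples of blocks. Thus $(\lambda\otimes\lambda')^n=\lambda^n\otimes(\lambda')^n$, and concatenation preserves $r$-tameness.

Fix $n\geq2$. An \emph{$r$-move} is a probability measure $\nu$ with rational weights on some $(S^L)^n$ such that $\nu\leq2^r\lambda^n$, as measures, for some $r$-tame block law $\lambda$. There are countably many $r$-moves, and an $r$-move is an $r'$-move for every $r'\geq r$.

Let $\pi$ be a finitely supported probability measure on some $(S^L)^n$. In the game $\Gamma(\pi,r)$, two players take turns to choose $\nu_r,\nu_{r+1},\ldots$, where $\nu_u$ is a $u$-move. The \emph{outcome} is the law $\Lambda:=\pi\otimes\nu_r\otimes\nu_{r+1}\otimes\cdots$ on $\Omega^n$. We say that $(\pi,r)$ \emph{secures} a Borel set $B\subseteq\Omega^n$ if the player who moves second has a strategy that guarantees $\Lambda(B)\geq1/2$.

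\begin{lemma}\label{lem:open}
For every $\pi$ there are an $(n+1)$-move $\nu$, an $r\in\{n+1,n+2\}$ and a set $B\in\{A_n,\Omega^n\setminus A_n\}$ such that $(\pi\otimes\nu,r)$ secures $B$.
\end{lemma}
\begin{proof}
Let $e$ be the move that appends one empty string to each of the $n$ observations. In $\Gamma(\pi\otimes e,n+1)$ the outcome is a weakly continuous function of the play, and $\Lambda\mapsto\Lambda(A_n)$ is Borel. So the game in which the second player aims at $\Lambda(A_n)\geq1/2$ is determined \citep{martin1975}. If the second player wins, take $\nu=e$, $r=n+1$ and $B=A_n$. Otherwise let $\nu'$ be the opening move of a winning strategy for the first player, who from then on moves second. Take $\nu=e\otimes\nu'$, $r=n+2$ and $B=\Omega^n\setminus A_n$.
\end{proof}

Let $s$ be a string of length $t$. Call a block law $\kappa$ \emph{$s$-faithful} if, for all positions $k$ and all $m\in\NN$,
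\[
\kappa(\omega_k\neq s)\leq2^{-t}\qquad\text{and}\qquad\kappa(\omega_k\neq s,\ |\omega_k|\geq m)\leq2^{-m}.
\]
Such a law is $t$-tame. At each of its positions it satisfies \eqref{eq:W1} for every $z$ that extends $s$, and it satisfies the bound in \eqref{eq:W2} for every $m\leq t$. Put $p_{n,t}:=4^{-t(n+1)}$.

\begin{lemma}\label{lem:dilute}
For every string $s$ of length $t\geq1$ and every $2t$-move $\nu$, there are an $s$-faithful block law $\kappa$ and a probability measure $\bar\nu$ with rational weights such that
\[
\kappa^n=p_{n,t}\,\nu+(1-p_{n,t})\,\bar\nu.
\]
\end{lemma}
\begin{proof}
Let $\nu\leq4^t\lambda^n$ with $\lambda$ $2t$-tame, and put $\kappa:=(1-4^{-t})\delta_{(s,\ldots,s)}+4^{-t}\lambda$. We have $4^{-t}\lambda(|\omega_k|\geq m)\leq2^{-m}$, trivially for $m\leq2t$ and by tameness for $m>2t$. So $\kappa$ is $s$-faithful. Moreover $\kappa^n\geq4^{-tn}\lambda^n\geq p_{n,t}\nu$, which defines $\bar\nu$.
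\end{proof}

In words, $n$ independent blocks with law $\kappa$ carry out the move $\nu$ with a probability that depends only on $n$ and $t$. Let $N_{n,t}$ be the least $N$ with $(1-p_{n,t})^N\leq2^{-t}$, and put $w_{n,t}(a):=p_{n,t}(1-p_{n,t})^{a-1}$ for $1\leq a\leq N_{n,t}$. Then
\begin{equation}\label{eq:N}
\sum_aw_{n,t}(a)\geq1-2^{-t},\qquad(1-p_{n,t})^{-(a-1)}\leq2^t\quad\text{for }a\leq N_{n,t}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Layout.} The measure $\mu_z$ is an infinite concatenation of block laws, grouped into stages $t=2,3,\ldots$. Stage $t$ starts with the deterministic block that consists of the single string $z|t$. It continues with finitely many \emph{rounds}, in a fixed order. There is one round for each $n\in\{2,\ldots,t\}$ and each \emph{history}
\[
\alpha=(a_n,\ldots,a_{t-1}),\qquad1\leq a_u\leq N_{n,u},
\]
where the history is empty if $n=t$. This round consists of $N_{n,t}$ consecutive blocks, called \emph{attempts}. Each attempt is assigned a \emph{target} $\nu$, which is a $2t$-move for $n$ observations. Its block law $\kappa$ and its \emph{remainder} $\bar\nu$ are then given by Lemma~\ref{lem:dilute} with $s=z|t$.

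All choices are made by recursion on the string $z|t$, so that stages $2,\ldots,t$ depend only on $z|t$. Every block in stage $t$ is $(z|t)$-faithful. Hence $\mu_z\in W$ and $z_{\mu_z}=z$, whatever the targets are.

\smallskip
\emph{Choice of the targets.} Fix $n$, a history $\alpha=(a_n,\ldots,a_{t-1})$ and an attempt $a$ in its round. Define a law $\Pi(\alpha,a)$ for $n$ copies of all the blocks that precede this attempt, by concatenating one factor for each block:
\begin{itemize}
\item for $n\leq u<t$, in the round of $(a_n,\ldots,a_{u-1})$, the attempts before $a_u$ contribute their remainders, and attempt $a_u$ contributes its target;
\item in the round of $\alpha$, the attempts before $a$ contribute their remainders;
\item every other block, with block law $\kappa$, contributes $\kappa^n$.
\end{itemize}
This involves only earlier blocks. Once the target $\nu$ of the attempt has been chosen, we put $\Pi^+(\alpha,a):=\Pi(\alpha,a)\otimes\nu$.

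If $t=n$, apply Lemma~\ref{lem:open} to $\pi=\Pi(\emptyset,a)$. The resulting $(n+1)$-move is a $2n$-move, and we take it as the target. We also obtain $r_a\in\{n+1,n+2\}$, a set $B_a\in\{A_n,\Omega^n\setminus A_n\}$, and a strategy $\sigma_a$ with which the second player secures $B_a$ in $\Gamma_a:=\Gamma(\Pi^+(\emptyset,a),r_a)$.

If $t>n$, let $\alpha^-:=(a_n,\ldots,a_{t-2})$. By induction, $\Pi^+(\alpha^-,a_{t-1})$ comes with a partial play of $\Gamma_{a_n}$ that produces it. In this play each player has made $t-n-1$ moves, and the second has followed $\sigma_{a_n}$. We have
\[
\Pi(\alpha,a)=\Pi^+(\alpha^-,a_{t-1})\otimes\xi,
\]
where $\xi$ collects the factors of the intervening blocks. There is at least one such block, namely the first of stage $t$. They all belong to stages $t-1$ and $t$, so their block laws concatenate to a $t$-tame law $\lambda$. Exactly $a-1$ of them contribute a remainder $\bar\nu\leq\kappa^n/(1-p_{n,t})$, and the others contribute $\kappa^n$. By \eqref{eq:N} we get $\xi\leq2^t\lambda^n$, so $\xi$ is a $t$-move.

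The next move in the play has index $r_{a_n}+2(t-n-1)\geq t$, so $\xi$ is a legal move for the first player. The reply of $\sigma_{a_n}$ has index $r_{a_n}+2(t-n-1)+1\leq2t$, so it is a $2t$-move. We take this reply as the target, which completes the induction.

\smallskip
\emph{The estimate.} Fix $z$ and $n$. For an infinite history $\alpha=(a_n,a_{n+1},\ldots)$, let $\Lambda_\alpha$ be the law on $\Omega^n$ that extends all the laws $\Pi^+((a_n,\ldots,a_{t-1}),a_t)$. It is the outcome of a play of $\Gamma_{a_n}$ in which the second player follows $\sigma_{a_n}$. Therefore
\begin{equation}\label{eq:win}
\Lambda_\alpha(B_{a_n})\geq1/2.
\end{equation}
Consider one round for this $n$ in stage $t$, with $N=N_{n,t}$ attempts. Expanding the factors one after another by Lemma~\ref{lem:dilute} gives
\[
\kappa_1^n\otimes\cdots\otimes\kappa_N^n\geq\sum_{a=1}^Nw_{n,t}(a)\;\bar\nu_1\otimes\cdots\otimes\bar\nu_{a-1}\otimes\nu_a\otimes\kappa_{a+1}^n\otimes\cdots\otimes\kappa_N^n.
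\]
Apply this to the round of the empty history, then within each term to the round of $(a_n)$, and so on up to stage $T$. For every event $E\subseteq\Omega^n$ that depends only on the first $T$ stages, $\Lambda_\alpha(E)$ depends only on $a_n,\ldots,a_T$, and we obtain
\[
\mu_z^n(E)\geq\sum_{a_n,\ldots,a_T}\Lambda_\alpha(E)\prod_{t=n}^Tw_{n,t}(a_t)\geq\int\Lambda_\alpha(E)\,\diff w(\alpha).
\]
Here $w:=\bigotimes_{t\geq n}w_{n,t}$ is a product of sub-probability measures, and $\alpha\mapsto\Lambda_\alpha$ is continuous. By the monotone class theorem, the inequality between the outer terms holds for all Borel sets $E$.

By \eqref{eq:N}, one of the sets $B\in\{A_n,\Omega^n\setminus A_n\}$ satisfies $\sum_{a:B_a=B}w_{n,n}(a)\geq3/8$. Let $C_n$ be the set of $z$ for which $B=A_n$ does. This depends only on $z|n$, so $C_n$ is clopen. Put $B:=A_n$ if $z\in C_n$, and $B:=\Omega^n\setminus A_n$ otherwise. Then \eqref{eq:N} and \eqref{eq:win} give
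\[
\mu_z^n(B)\geq\frac12\cdot\frac38\cdot\prod_{t>n}(1-2^{-t})\geq\frac12\cdot\frac38\cdot\frac34>\frac18.\qedhere
\]
\end{proof}

\end{document}
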